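\documentclass[reqno,10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\En}{\mathrm{E}}
\newcommand{\Ga}{\mathrm{G}}
\newcommand{\ga}{\mathrm{g}}
\newcommand{\In}{\mathrm{I}}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Test}{\mathrm{Test}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\limi}{\varliminf}
\newcommand{\lims}{\varlimsup}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
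\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\title[BBM-D\'avila formulas for metric-valued maps on RCD spaces]{Bourgain-Brezis-Mironescu-D\'avila formulas\\ for metric-valued maps\\ on RCD spaces of finite and infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We prove a sharp dimension-free substitute for the Korevaar-Schoen subpartition lemma on every $\RCD(K,\infty)$ space. It implies that the nonlocal $p$-energies built from the heat kernel converge, and $\Gamma$-converge, to an explicit local energy, for every $p\geq 1$ and every $\Leb^p$ map into an arbitrary metric space. No doubling condition, Poincar\'e inequality or rectifiability is used. On $\RCD(K,N)$ spaces we deduce D\'avila's formula for metric-valued maps of bounded variation, with jump and Cantor parts included, for the Korevaar-Schoen, fractional and other standard mollifiers.
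\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Overview}
Let $\Omega\subseteq\R^n$ be a smooth bounded domain and let $(\varrho_\delta)$ be a radial approximation of the identity. J. Bourgain, H. Brezis, and P. Mironescu \cite{BBM01} proved that
\begin{equation}\label{eq:BBM}
\lim_{\delta\searrow0}\int_{\Omega\times\Omega}\frac{|u(x)-u(x')|^p}{|x-x'|^p}\varrho_\delta(x-x')\D x\D x'=C(p,n)\int_\Omega|\nabla u|^p\D x
\end{equation}
for Sobolev functions $u$. They left open the case of functions of bounded variation, whose energy may be concentrated on a null set. It was settled by J. D\'avila \cite{D02}; see \cite{LW26} for arbitrary open sets. Identities like \eqref{eq:BBM} are called BBM formulas.

On a metric measure space with doubling and Poincar\'e inequalities, the two sides of \eqref{eq:BBM} are in general only comparable \cite{DS19,LPZ24,O23,O25}. Exact formulas for real-valued functions were obtained by W. G\'orny \cite{G22} and by B.-X. Han and A. Pinamonti \cite{HP21} under assumptions on tangent cones. For $\RCD(K,N)$ spaces with $N<+\infty$, C. Brena, E. Pasqualetto, and A. Pinamonti \cite{BPP22} proved the formula for real-valued Sobolev and BV functions, with the heat kernel as mollifier.

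For maps into a metric space, the left-hand side of \eqref{eq:BBM} serves as the definition of energy, so the existence of the limit is the first question of the theory. N. J. Korevaar and R. M. Schoen \cite{KS93} answered it on Riemannian manifolds with their \emph{subpartition lemma}: up to a factor tending to one, the energy at a given scale is bounded by the energies at smaller scales. This single inequality gives the existence of the limit, its lower semicontinuity, and the case of bounded variation. It was extended by K. Kuwae and T. Shioya \cite{KS03} under a strong measure contraction hypothesis.

N. Gigli and A. I. Tyulenev \cite{GT21} observed that no version of the lemma appeared to hold on $\RCD$ spaces. For $N<+\infty$ and $p>1$ they replaced it by rectifiability and differentiation at almost every point. Following this route, R. D. Oleinik \cite{O23} proved the BBM formula for metric-valued Sobolev maps, for all $p\geq1$ and a wide class of mollifiers, on strongly rectifiable spaces with doubling and Poincar\'e inequalities. The main examples are again the $\RCD(K,N)$ spaces.

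Differentiation at almost every point has two limitations. It does not see singular energy, and for maps of bounded variation \cite{O23} gives only two-sided bounds. It also needs finite-dimensional charts. The purpose of this paper is to show that a subpartition inequality does hold under the curvature bound alone, and to use it to remove both limitations.

\subsection{Results}
Let $(\X,\sd,\m)$ be an $\RCD(K,\infty)$ space with heat kernel $\mathsf p_t$, and let $p\in[1,+\infty)$. For a metric space $(\Y,\sd_\Y)$ and $f\in\Leb^p(\X,\Y)$, put
\[
\In_{p,t}[f]\coloneqq\int_{\X\times\X}\sd_\Y\big(f(x),f(x')\big)^p\,\mathsf p_t(x,x')\D(\m\otimes\m)(x,x').
\]
The local counterpart of this quantity is a measure $\Ga_p[f]$, which we call the Gaussian $p$-energy (Definition \ref{def:G}). It is expressed through the Cheeger energies of real-valued post-compositions of $f$. For a smooth map between Riemannian manifolds, its density is $\EE|\mathrm df_x(\gamma)|^p$, where $\gamma$ is a standard Gaussian tangent vector at $x$. Finally, let
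\begin{equation}\label{eq:sigma}
c_K(t)\coloneqq\Big(\frac{K}{e^{2Kt}-1}\Big)^{1/2},\qquad \sigma_K(t)\coloneqq\int_0^tc_K(s)\D s,
\end{equation}
with $c_0(t)\coloneqq(2t)^{-1/2}$. Thus $\sigma_0(t)=\sqrt{2t}$, and $\sigma_K(t)/\sqrt{2t}\to1$ as $t\searrow0$ for every $K$.

The first result is the substitute for the subpartition lemma.

\begin{theo}\label{theo:1}
Let $\X$ be an $\RCD(K,\infty)$ space, let $\Y$ be a metric space, and let $p\in[1,+\infty)$. Then
\begin{equation}\label{eq:main1}
\In_{p,t}[f]\leq\sigma_K(t)^p\,\Ga_p[f](\X)\quad\text{for all $f\in\Leb^p(\X,\Y)$ and $t>0$}.
\end{equation}
\end{theo}

\noindent For $K>0$ one has $\sigma_K(t)=K^{-1/2}\arccos e^{-Kt}$. Equality then holds for all $t$ when $\X$ is the Gaussian line, $p=1$, and $f$ is the indicator of $(0,+\infty)$. On Gaussian spaces, \eqref{eq:main1} follows from the rotation argument of Maurey and Pisier \cite{P86}. For indicator functions it goes back to M. Ledoux \cite{L94}, and on $\RCD(K,\infty)$ spaces to N. De Ponti and A. Mondino \cite{DM21}. The point here is that the same constant works for every target.

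The second result says that \eqref{eq:main1} becomes an equality as $t\searrow0$.

\begin{theo}\label{theo:2}
Under the assumptions of Theorem \ref{theo:1}, every $f\in\Leb^p(\X,\Y)$ satisfies
\begin{equation}\label{eq:main2}
\lim_{t\searrow0}\frac{\In_{p,t}[f]}{(2t)^{p/2}}=\sup_{t>0}\frac{\In_{p,t}[f]}{\sigma_K(t)^p}=\Ga_p[f](\X)\in[0,+\infty].
\end{equation}
Moreover, if $t_j\searrow0$ and $f_j\to f$ in $\Leb^p(\X,\Y)$, then
\begin{equation}\label{eq:main2'}
\Ga_p[f](\X)\leq\limi_{j\to+\infty}(2t_j)^{-p/2}\,\In_{p,t_j}[f_j].
\end{equation}
Thus the limit in \eqref{eq:main2} is also the $\Gamma$-limit.
\end{theo}

\noindent No regularity of $f$ is assumed, and $\X$ need not be doubling or locally compact. The case $\Y=\R$ extends the formulas of \cite{BPP22} to infinite dimension.

In finite dimension, the heat kernel can be replaced by mollifiers defined through the distance and the measure. We take the four families of \cite[Section 4]{O23} with $p=1$. Writing $\sd$ for $\sd(x,x')$, they are
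\[
\rho^0_\delta\coloneqq\frac{\delta\,\sd^{\delta-1}}{\m(B(x,4\sd))},\quad
\rho^1_\delta\coloneqq\frac{\chi_{\{\sd\leq\delta\}}}{\delta\,\m(B(x,\delta))},\quad
\rho^2_\delta\coloneqq\frac{\chi_{\{\sd\leq\delta\}}}{\sd\,\m(B(x,\delta))},\quad
\rho^3_\delta\coloneqq\frac{\chi_{\{\sd\leq\delta\}}}{\delta\,\m(B(x,\sd))}.
\]
The family $\rho^0$ gives the fractional seminorms and $\rho^1$ gives the Korevaar-Schoen energies. Below, $\En_1[f]$ is the total variation measure of $f$, $\En_1^s[f]$ is its singular part with respect to $\m$, and $\mathsf{md}_x[f]$ is the approximate metric differential.

\begin{theo}\label{theo:3}
Let $\X$ be an $\RCD(K,N)$ space, $N<+\infty$, of essential dimension $n\geq1$. Let $\Y$ be a metric space and let $f\in\Leb^1(\X,\Y)$ have bounded variation. Let $\Omega\subseteq\X$ be a bounded open set with $\En_1[f](\partial\Omega)=0$. Then, for $i=0,1,2,3$,
\begin{multline}\label{eq:main3}
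\lim_{\delta\searrow0}\int_{\Omega\times\Omega}\sd_\Y\big(f(x),f(x')\big)\rho^i_\delta(x,x')\D(\m\otimes\m)(x,x')\\
=\kappa_i\bigg(\int_\Omega\fint_{B^n}\mathsf{md}_x[f](v)\D v\D\m(x)+\En_1^s[f](\Omega)\fint_{B^n}|v_1|\D v\bigg),
\end{multline}
where $B^n$ is the unit ball of $\R^n$ and $\kappa_0=4^{-n}(n+1)$, $\kappa_1=1$, $\kappa_2=(n+1)/n$, $\kappa_3=n+1$.
\end{theo}

\noindent When $\En_1^s[f]=0$, this is the formula of \cite{O23}. The hypotheses of that paper do not suffice for Theorem \ref{theo:3}. Indeed, equip $\R$ with an even weight that alternates between $1$ and $2$ on longer and longer ranges of scales near the origin. This space is strongly rectifiable, doubling, and supports a Poincar\'e inequality. Yet for a unit jump at the origin, the integrals with $\rho^1_\delta$ oscillate between $\frac12$ and $1$.

Here is the idea behind Theorem \ref{theo:1}. Formally, the time derivative of $\In_{1,t}[f]$ is controlled by the differential of $f$ at $x$ applied to the random vector $\nabla_x\log\mathsf p_t(x,x')$. On a manifold, Bismut's formula \cite{B84} shows that this vector is dominated by $c_K(t)\gamma$ in the convex order. We prove a dual form of this domination on $\RCD(K,\infty)$ spaces, starting from a Bakry-\'Emery estimate for the trace norm of the differential. The general scheme is inspired by the semigroup proof of the Pisier-type inequality of Ivanisvili, van Handel, and Volberg \cite{IHV20} on the discrete cube.

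Section \ref{s:prelim} collects the definitions and the known facts that we use. The theorems are proved in Section \ref{s:proofs}, and Section \ref{s:cor} contains some consequences.

\section{Preliminaries}\label{s:prelim}
\subsection{Basic notation}
Throughout, $(\X,\sd,\m)$ is an $\RCD(K,\infty)$ space \cite{AGS14,AGMR15}. In particular, it is complete and separable, and $\m$ is finite on bounded sets. We assume that $\m$ has full support. The $r$-neighborhood of a set $S$ is denoted by $B(S,r)$.

We fix $p\in[1,+\infty)$, a metric space $\Y$, and a point $o\in\Y$. The space $\Leb^p(\X,\Y)$ consists of the essentially separably valued Borel maps $f$ with $\sd_\Y(f,o)\in\Leb^p(\X)$. We write $\sd_f(x,x')\coloneqq\sd_\Y(f(x),f(x'))$.

Let $\mathcal F$ be the family of bounded $1$-Lipschitz functions on $\Y$ that vanish near $o$. If $\phi\in\mathcal F$, then $\phi\circ f$ is bounded and vanishes outside a set of finite measure. By truncating the functions $\sd_\Y(\cdot,y)-\sd_\Y(o,y)$ both near zero and near infinity, we obtain a sequence $(\phi_j)\subseteq\mathcal F$ such that
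\begin{equation}\label{eq:sup}
\sd_f(x,x')=\sup_j\big|\phi_j(f(x))-\phi_j(f(x'))\big|\quad\text{for all $x,x'$ outside a null set}.
\end{equation}

On $\R^k$, the symbols $|\cdot|$ and $|\cdot|_\infty$ denote the Euclidean and the maximum norms, and $\gamma$ is a standard Gaussian vector. The Legendre transform of $\Psi$ is $\Psi^*$. The cone of positive semidefinite $k\times k$ matrices is $\mathbb S^k_+$, and $A:B\coloneqq\tr(A^TB)$.

\subsection{Heat flow and second-order calculus}
For $\R^k$-valued Sobolev maps $g,h$, let $\Gamma(g,h)$ be the matrix with entries $\langle\nabla g_i,\nabla h_j\rangle$, and let $\Gamma(g)\coloneqq\Gamma(g,g)$.

Let $P_t=e^{t\Delta}$ be the heat semigroup. By \cite{AGS14,AGMR15}, for every $x$ the measures $\mathsf p_t(x,\cdot)\m$ are probabilities that converge weakly to $\delta_x$ as $t\searrow0$. Moreover, $P_tv$ is Lipschitz with constant at most $c_K(t)\|v\|_\infty$ for $v\in\Leb^\infty$. For a finite measure $\mu$, we put $P_t\mu\coloneqq\int\mathsf p_t(x,\cdot)\D\mu(x)$. We also put
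\[
\Pi_t\coloneqq\mathsf p_t\,\m\otimes\m,\qquad \delta_tv(x,x')\coloneqq\frac{v(x')-v(x)}{\sqrt{2t}}.
\]
The measure $\Pi_t$ is symmetric, and the spectral theorem gives
\begin{equation}\label{eq:spec}
\int|\delta_tv|^2\D\Pi_t\leq\int|\nabla v|^2\D\m\quad\text{for $v\in\W^{1,2}$}.
\end{equation}

Let $\Test$ be the space of bounded Lipschitz functions $g\in D(\Delta)$ with $\Delta g\in\W^{1,2}$. It contains $P_t(\Leb^2\cap\Leb^\infty)$ for $t>0$. The following is proved in \cite{S14} and \cite[Section 3.3]{G18}.

\begin{theo}\label{theo:Boch}
Every $g\in\Test$ has a Hessian, whose Hilbert-Schmidt norm belongs to $\Leb^2$. If $g,h\in\Test$, then $\langle\nabla g,\nabla h\rangle\in\W^{1,2}$ and
\begin{equation}\label{eq:Leib}
\mathrm d\langle\nabla g,\nabla h\rangle=\Hess g(\nabla h,\cdot)+\Hess h(\nabla g,\cdot).
\end{equation}
For every bounded non-negative $\theta\in\R+\W^{1,2}$,
\begin{equation}\label{eq:Boch}
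-2\int\theta\langle\nabla g,\nabla\Delta g\rangle\D\m\geq\int\Big(\big\langle\nabla\theta,\nabla|\nabla g|^2\big\rangle+2\theta|\Hess g|^2+2K\theta|\nabla g|^2\Big)\D\m.
\end{equation}
\end{theo}

\noindent Inequality \eqref{eq:Boch} is usually stated for Lipschitz $\theta$ with bounded support. The above form follows by density and a cut-off, since $\nabla|\nabla g|^2$ is integrable by \eqref{eq:Leib}.

\subsection{Cheeger and Gaussian energies}
The Cheeger $p$-energy $\En_p[v]$ of $v\in\Leb^p(\X)$ is the following measure. For $p>1$ and $v\in\W^{1,p}$, it is $\m$ weighted by the $p$-th power of the minimal weak upper gradient. For $p=1$ and $v\in\mathrm{BV}$, it is the total variation measure \cite{M03,AD14}. In the remaining cases we put $\En_p[v](\X)\coloneqq+\infty$.

We need the Bakry-\'Emery estimate in the form below; see \cite{S14,GH16,AH17}.

\begin{theo}\label{theo:BE}
Let $v\in\Leb^1\cap\Leb^\infty$. Then $\En_p[v](\X)\leq\limi_{s\searrow0}\int|\nabla P_sv|^p\D\m$. If $\En_p[v](\X)<+\infty$, then $|\nabla P_sv|^p\leq e^{-pKs}P_s\En_p[v]$ almost everywhere. If $v$ is Lipschitz with bounded support, then $\En_p[v]=|\nabla v|^p\m$.
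\end{theo}

The next proposition attaches a covariance matrix to any finite family of functions, even where their energy is singular.

\begin{prop}\label{prop:cov}
Let $u\in(\Leb^1\cap\Leb^\infty)^k$, and suppose that $\mu\coloneqq\sum_i\En_p[u_i]$ is finite. There is a bounded Borel map $\Sigma\colon\X\to\mathbb S^k_+$ such that
\begin{equation}\label{eq:cov}
\En_p[\xi\cdot u]=(\xi^T\Sigma\xi)^{p/2}\mu\quad\text{for every $\xi\in\R^k$}.
\end{equation}
The measure $\ga_p[u]\coloneqq\EE|\Sigma^{1/2}\gamma|_\infty^p\,\mu$ satisfies, for every bounded continuous $\theta$,
\begin{equation}\label{eq:covlim}
\lim_{s\searrow0}\int\theta\,\EE\big|\Gamma(P_su)^{1/2}\gamma\big|_\infty^p\D\m=\int\theta\D\ga_p[u].
\end{equation}
\end{prop}
\begin{proof}
The measure $\lambda_s\coloneqq\mathsf p_s(x,x')\mu(\mathrm dx)\m(\mathrm dx')$ has marginals $\mu$ and $(P_s\mu)\m$. For $q\in\Leb^1(\mu)$, the conditional expectation of $q(x)$ given $x'$ is $P_s(q\mu)/P_s\mu$, and
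\begin{equation}\label{eq:cond}
\int\Big|q(x)-\frac{P_s(q\mu)}{P_s\mu}(x')\Big|\D\lambda_s\to0\quad\text{as $s\searrow0$}.
\end{equation}
Indeed, for bounded continuous $q$ the integral is at most $2\int|q(x)-q(x')|\D\lambda_s$, which tends to zero. The general case follows by density.

By subadditivity, $\En_p[\xi\cdot u]=q_\xi\mu$ with $q_\xi$ bounded. By Theorem \ref{theo:BE}, the function
\[
e^{-pKs}P_s(q_\xi\mu)-|\nabla P_s(\xi\cdot u)|^p
\]
is non-negative and its integral tends to zero. The matrices $\Sigma_s\coloneqq\Gamma(P_su)/(P_s\mu)^{2/p}$, with $0/0=0$, are uniformly bounded for $s\leq1$. Together with \eqref{eq:cond}, this shows that $\xi^T\Sigma_s(x')\xi-q_\xi(x)^{2/p}$ tends to zero in $\Leb^1(\lambda_s)$.

Define $\Sigma$ from the functions $q_\xi^{2/p}$ by polarization. Then $\Sigma_s(x')-\Sigma(x)$ tends to zero in $\Leb^1(\lambda_s)$. The first marginal of $\lambda_s$ is always $\mu$, so \eqref{eq:cov} follows. Finally, the integral on the left of \eqref{eq:covlim} equals $\int\theta(x')\EE|\Sigma_s(x')^{1/2}\gamma|^p_\infty\D\lambda_s$, which gives \eqref{eq:covlim}.
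\end{proof}

By homogeneity, $\ga_p[u]$ is unchanged if $\mu$ is replaced in \eqref{eq:cov} by a larger measure. Hence $\ga_p[u]$ increases when components are added to $u$.

\begin{defi}\label{def:G}
Let $f\in\Leb^p(\X,\Y)$. If $\phi\circ f$ has finite Cheeger $p$-energy for every $\phi\in\mathcal F$, we define \textbf{the Gaussian $p$-energy of $f$} as the measure
\[
\Ga_p[f](S)\coloneqq\sup\big\{\ga_p[\Phi\circ f](S)\bigm| k\in\mathbb N,\ \Phi\in\mathcal F^k\big\},\qquad S\subseteq\X\text{ Borel}.
\]
Otherwise we put $\Ga_p[f](\X)\coloneqq+\infty$.
\end{defi}

\noindent The supremum is a measure because the family is directed upwards. For comparison, the Cheeger energy $\En_p[f]$ is the least measure dominating all $\En_p[\phi\circ f]$, $\phi\in\mathcal F$. By lower semicontinuity, this agrees with the definition in \cite{O23}, which follows \cite{A90}; see also \cite{BNP23}. The map $f$ has \textbf{bounded variation} if $\En_1[f](\X)<+\infty$.

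\begin{rema}
One always has $\Ga_p[f]\geq\EE|\gamma_1|^p\,\En_p[f]$. In infinite dimension there is no converse. For example, if $\Y$ is a Hilbert space and $p=2$, the two energies are given by the Hilbert-Schmidt norm and by the operator norm of the differential.
\end{rema}

\subsection{Finite-dimensional spaces}\label{ss:fin}
The facts below are used only for Theorem \ref{theo:3}. Let $\X$ be an $\RCD(K,N)$ space of essential dimension $n$. This means \cite{BS20} that $\m$ is concentrated on the set $\mathcal R_n$ of points whose only measured tangent is Euclidean $\R^n$. The space $\X$ is proper, satisfies the Bishop-Gromov inequality, and supports a local $1$-Poincar\'e inequality. Let $f\in\Leb^1(\X,\Y)$ have bounded variation.

\begin{itemize}
\item[(F1)] There are $r_0,C>0$ such that, for all open $S\subseteq\X$ and $r\leq r_0$,
\[
\int_S\fint_{B(x,r)}\frac{\sd_f(x,x')}{r}\D\m(x')\D\m(x)\leq C\,\En_1[f]\big(B(S,Cr)\big).
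\]
Moreover, $f$ is Lipschitz on each of countably many Borel sets that cover almost all of $\X$. See \cite[Lemma 3.3 and the proof of Theorem 3.5]{O23}.
\item[(F2)] For $t\leq1$ one has $\mathsf p_t(x,x')\leq C\m(B(x,\sqrt t))^{-1}e^{-\sd(x,x')^2/5t}$ \cite{JLZ16}. Heat kernels converge locally uniformly under pointed measured Gromov-Hausdorff convergence of $\RCD(K,N)$ spaces \cite{AHT18}.
\item[(F3)] The total variation of every real-valued BV function is concentrated on $\mathcal R_n$ \cite{BPS23}. Hence so is $\En_1[f]$.
\item[(F4)] The rank-one theorem holds \cite{ABP24}. With the calculus of \cite{BG24}, it says that for $u\in\mathrm{BV}(\X)^k$ there are a finite measure $\mu$ and a Borel map $\eta\colon\X\to\R^k$ such that $\En_1^s[\xi\cdot u]=|\xi\cdot\eta|\mu$ for all $\xi\in\R^k$.
\item[(F5)] Almost all of $\X$ is covered by countably many Borel sets $E$ with bi-Lipschitz maps $\psi\colon E\to\R^n$ such that $\psi_\#(\m|_E)$ is absolutely continuous \cite{MN19,GP21}.
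\end{itemize}

Choose the sets in (F5) to be bounded and such that $f|_E$ is Lipschitz. By Kirchheim's theorem \cite{K94}, both $\psi^{-1}$ and $f\circ\psi^{-1}$ have metric differentials at $\psi(x)$ for almost every $x\in E$. The first is a Euclidean norm, since $x\in\mathcal R_n$. The second, written in an orthonormal basis for the first, is the seminorm $\mathsf{md}_x[f]$. Up to a rotation, it is the approximate metric differential of \cite{GT21,O23}.

\section{Proofs}\label{s:proofs}
\subsection{Auxiliary statements}
We say that $\cN\colon\mathbb S^k_+\to\R$ is \textbf{of convex type} if it is smooth up to the boundary, $\cN(0)=0$, its gradient $\cN'$ is everywhere positive definite, and the function
\[
(a_1,\dots,a_k)\mapsto\cN\big((\langle a_i,a_j\rangle)_{i,j}\big)
\]
is convex on $(\ell^2)^k$. We use two examples. The first is
\begin{equation}\label{eq:ex1}
\cN(\Sigma)=\tr(\Sigma+\varepsilon^2I)^{1/2}-k\varepsilon,\qquad\varepsilon>0,
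\end{equation}
for which convexity is that of the trace norm. The second is
\begin{equation}\label{eq:ex2}
\cN(\Sigma)=\EE\,\Theta(\Sigma^{1/2}\gamma),
\end{equation}
where $\Theta$ is smooth, has bounded derivatives of all positive orders, and satisfies $\Theta(0)=0$ and $D^2\Theta>0$. Here $\cN'(\Sigma)=\frac12\EE D^2\Theta(\Sigma^{1/2}\gamma)$, and iterating this identity gives smoothness.

The first lemma is a matrix version of the self-improvement of Bochner's inequality due to Bakry and Savar\'e \cite{S14}.

\begin{lem}\label{lem:matrix}
Let $\cN$ be of convex type and let $g\in\Test^k$. Write $\Gamma=\Gamma(g)$. For every bounded non-negative $\theta\in\R+\W^{1,2}$,
\begin{equation}\label{eq:mBoch}
-2\int\theta\,\cN'(\Gamma):\Gamma(g,\Delta g)\D\m\geq\int\Big(\langle\nabla\theta,\nabla\cN(\Gamma)\rangle+2K\theta\,\cN'(\Gamma):\Gamma\Big)\D\m.
\end{equation}
Moreover, for $t>0$ we have almost everywhere
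\begin{equation}\label{eq:mBE}
\cN\big(e^{2Kt}\Gamma(P_tg)\big)\leq P_t\,\cN(\Gamma(g)),\qquad e^{Kt}\tr\Gamma(P_tg)^{1/2}\leq P_t\tr\Gamma(g)^{1/2}.
\end{equation}
\end{lem}
\begin{proof}
Every positive definite matrix is interior to a cone spanned by finitely many matrices $\xi\xi^T$. Since $\Gamma$ is bounded, a partition of unity gives finitely many vectors $\xi_\alpha$ and smooth functions $a_\alpha\geq0$ with $\cN'=\sum_\alpha a_\alpha\xi_\alpha\xi_\alpha^T$ on the range of $\Gamma$.

Apply \eqref{eq:Boch} to $\xi_\alpha\cdot g$ with the weight $\theta a_\alpha(\Gamma)$, and sum over $\alpha$. This gives \eqref{eq:mBoch} with the additional term $\int\theta Q\D\m$ on the right, where
\[
Q=\sum_{i,j,l,m}\cN''_{ij,lm}(\Gamma)\langle\nabla\Gamma_{ij},\nabla\Gamma_{lm}\rangle+2\sum_{i,j}\cN'_{ij}(\Gamma)\langle\Hess g_i,\Hess g_j\rangle.
\]
Choose a measurable orthonormal frame $(e_\beta)$ of the tangent module, and let $b_{i,\beta}$ be the vector field dual to $\Hess g_i(e_\beta,\cdot)$. By \eqref{eq:Leib},
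\[
Q=\sum_\beta\frac{\mathrm d^2}{\mathrm d\tau^2}\Big|_{\tau=0}\cN\Big(\big(\langle\nabla g_i+\tau b_{i,\beta},\nabla g_j+\tau b_{j,\beta}\rangle\big)_{i,j}\Big)\geq0.
\]
This proves \eqref{eq:mBoch}.

Now let $0\leq\theta\in\Leb^2\cap\Leb^\infty$. Put $g_s\coloneqq e^{Ks}P_sg$, $\Gamma_s\coloneqq\Gamma(g_s)$, and $\theta_s\coloneqq P_{t-s}\theta$. The curve $s\mapsto g_s$ is continuously differentiable in $\W^{1,2}$, and the $\Gamma_s$ are uniformly bounded. For $s\in(0,t)$,
\[
\frac{\mathrm d}{\mathrm ds}\int\theta_s\cN(\Gamma_s)\D\m=\int\Big(\langle\nabla\theta_s,\nabla\cN(\Gamma_s)\rangle+2\theta_s\,\cN'(\Gamma_s):\big(\Gamma(g_s,\Delta g_s)+K\Gamma_s\big)\Big)\D\m,
\]
which is non-positive by \eqref{eq:mBoch}. Comparing $s=0$ with $s=t$ gives the first inequality in \eqref{eq:mBE}. The second follows from \eqref{eq:ex1} as $\varepsilon\searrow0$.
\end{proof}

The next lemma is the dual form of the convex domination mentioned in the introduction. We prove it by a semigroup interpolation in the manner of Bakry and Ledoux \cite{BL96}.

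\begin{lem}\label{lem:key}
Let $\Psi\colon\R^k\to\R$ be convex and Lipschitz. Let $u\in(\W^{1,2})^k$ and $h\in\R^k+(\Leb^2\cap\Leb^\infty)^k$. Then, for $t>0$, almost everywhere,
\begin{equation}\label{eq:key}
\tr\Gamma(u,P_th)\leq c_K(t)\Big(P_t\Psi^*(h)+\EE\,\Psi\big(\Gamma(u)^{1/2}\gamma\big)\Big).
\end{equation}
\end{lem}
\begin{proof}
Put $v(s)\coloneqq\int_0^s2e^{2K(t-r)}\D r$ and $\tau\coloneqq v(t)=c_K(t)^{-2}$. We first show that
\begin{equation}\label{eq:key0}
\tau\tr\Gamma(P_th)^{1/2}\leq P_t\Psi^*(h)+\EE\,\Psi(\sqrt\tau\gamma).
\end{equation}
Subtracting a linear function from $\Psi$ translates $\Psi^*$, so we may assume that $h\in(\Leb^2\cap\Leb^\infty)^k$. The functions $\EE\Psi(\cdot+\varepsilon\gamma)+\varepsilon|\cdot|^2$ dominate $\Psi$, so their Legendre transforms are at most $\Psi^*$. It therefore suffices to prove \eqref{eq:key0} for these functions. They are smooth, with Hessians between two positive multiples of the identity.

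For such $\Psi$, put $V_s\coloneqq\EE\Psi(\cdot+\sqrt{v(s)}\gamma)$. Then $\partial_sV_s=e^{2K(t-s)}\tr D^2V_s$. The Legendre transform $V_s^*(z)$ is smooth in $(s,z)$, and
\[
\partial_sV_s^*=-e^{2K(t-s)}\tr(D^2V_s^*)^{-1}.
\]
Let $h_s\coloneqq P_sh$ and $S\coloneqq D^2V_s^*(h_s)$. By the chain rule for $\Delta$,
\[
-\frac{\mathrm d}{\mathrm ds}P_{t-s}\big[V_s^*(h_s)\big]=P_{t-s}\Big[e^{2K(t-s)}\tr S^{-1}+S:\Gamma(h_s)\Big].
\]
The Cauchy-Schwarz inequality for matrices gives $(\tr\Sigma^{1/2})^2\leq(\tr S^{-1})(S:\Sigma)$ for $\Sigma\in\mathbb S^k_+$. By this and \eqref{eq:mBE}, the right-hand side above is at least
\[
2e^{K(t-s)}P_{t-s}\tr\Gamma(h_s)^{1/2}\geq2e^{2K(t-s)}\tr\Gamma(h_t)^{1/2}.
\]
Integration over $(0,t)$ yields $\tau\tr\Gamma(h_t)^{1/2}\leq P_t\Psi^*(h)-V_t^*(h_t)$. Since $-V_t^*\leq V_t(0)$, this proves \eqref{eq:key0}.

Return to the original $\Psi$, and let $B\in\mathbb S^k_+$. Apply \eqref{eq:key0} to $\tilde h\coloneqq Bh/\sqrt\tau$ and $\tilde\Psi(z)\coloneqq\Psi(Bz/\sqrt\tau)$. Since $\tilde\Psi^*(\tilde h)\leq\Psi^*(h)$, we get
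\[
\sqrt\tau\,\tr\big(B\,\Gamma(P_th)B\big)^{1/2}\leq P_t\Psi^*(h)+\EE\,\Psi(B\gamma).
\]
Both sides are continuous in $B$, so outside one null set this holds for all $B$. At a point $x$ we may thus take $B=\Gamma(u)(x)^{1/2}$.

In an orthonormal frame, $\mathrm du$ and $\mathrm dP_th$ at $x$ are operators $A,A'\colon\ell^2\to\R^k$. By polar decomposition, $A=BO$ with $\|O\|\leq1$. Hence $\tr\Gamma(u,P_th)=\tr\big(O(BA')^*\big)$ is at most the trace norm of $BA'$, which is $\tr(B\,\Gamma(P_th)B)^{1/2}$. This proves \eqref{eq:key}.
\end{proof}

For the lower bound we need a central limit theorem with a rate, which we obtain by Lindeberg's method.

\begin{lem}\label{lem:CLT}
Let $g\in\Test^k$, and let $\beta\colon\R^k\to\R$ be smooth with bounded derivatives of all positive orders. Then
\begin{equation}\label{eq:CLT}
\Big\|\int\beta\big(\delta_tg(\cdot,x')\big)\mathsf p_t(\cdot,x')\D\m(x')-\EE\,\beta\big(\Gamma(g)^{1/2}\gamma\big)\Big\|_2\leq C_\beta\sqrt t\,\big(\|\Delta g\|_2+\|\nabla\Gamma(g)\|_2\big).
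\end{equation}
If $\Theta$ is continuous with $0\leq\Theta(z)\leq C|z|^2$, and $0\leq\theta\in\Leb^\infty$, then
\begin{equation}\label{eq:CLT2}
\lim_{t\searrow0}\int\theta(x)\Theta(\delta_tg)\D\Pi_t=\int\theta\,\EE\,\Theta\big(\Gamma(g)^{1/2}\gamma\big)\D\m.
\end{equation}
\end{lem}
\begin{proof}
Fix $z\in\R^k$ and $\Sigma\in\mathbb S^k_+$, and put $W_r(w)\coloneqq\EE\beta\big((w-z+\sqrt{2r}\,\Sigma^{1/2}\gamma)/\sqrt{2t}\big)$. Then $\partial_rW_r=\Sigma:D^2W_r$, so
\[
\frac{\mathrm d}{\mathrm dr}P_r\big[W_{t-r}(g)\big]=P_r\Big[DW_{t-r}(g)\cdot\Delta g+D^2W_{t-r}(g):\big(\Gamma(g)-\Sigma\big)\Big].
\]
Consequently, almost everywhere,
\[
\big|P_t[W_0(g)]-W_t(g)\big|\leq C_\beta\int_0^t\Big(t^{-1/2}P_r|\Delta g|+t^{-1}P_r|\Gamma(g)-\Sigma|\Big)\D r.
\]
Both sides are continuous in $(z,\Sigma)$. At almost every $x$ we may therefore take $z=g(x)$ and $\Sigma=\Gamma(g)(x)$. The left-hand side then becomes the absolute value of the function in \eqref{eq:CLT}. By Jensen's inequality and \eqref{eq:spec}, the $\Leb^2$ norm of $x\mapsto P_r|\Gamma(g)-\Gamma(g)(x)|(x)$ is at most $\sqrt{2r}\,\|\nabla\Gamma(g)\|_2$. This proves \eqref{eq:CLT}.

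Apply \eqref{eq:CLT} to a countable convergence-determining family of functions $\beta$. Every sequence of times tending to zero then has a subsequence along which, for almost every $x$, the law of $\delta_tg(x,\cdot)$ under $\mathsf p_t(x,\cdot)\m$ converges weakly to that of $\Gamma(g)(x)^{1/2}\gamma$. Fatou's lemma gives the lower bound in \eqref{eq:CLT2}. For the upper bound, apply Fatou's lemma to the non-negative integrand $C\|\theta\|_\infty|z|^2-\theta(x)\Theta(z)$ and use \eqref{eq:spec}.
\end{proof}

\subsection{The first result}
We begin with regular vector-valued maps and a general convex integrand.

\begin{prop}\label{prop:up}
Let $u\in(\W^{1,2}\cap\Leb^1\cap\Leb^\infty)^k$, and let $\Theta\colon\R^k\to[0,+\infty)$ be convex with $\Theta(0)=0$. Then, for every $t>0$,
\begin{equation}\label{eq:up}
\int\Theta\Big(\frac{u(x)-u(x')}{\sigma_K(t)}\Big)\D\Pi_t(x,x')\leq\mathcal E\coloneqq\int\EE\,\Theta\big(\Gamma(u)^{1/2}\gamma\big)\D\m.
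\end{equation}
\end{prop}
\begin{proof}
We may assume that $\Theta$ is smooth, Lipschitz, and zero near the origin. Indeed, let $\Theta_M$ be the infimal convolution of $\Theta$ with $M|\cdot|$, and mollify $(\Theta_M-\varepsilon)_+$ at a scale less than $\varepsilon/M$. The resulting convex functions have these properties, lie below $\Theta$, and converge to $\Theta$ as $M\to+\infty$ and $\varepsilon\searrow0$. Fatou's lemma then gives the reduction.

For $t,\lambda>0$, put $w\coloneqq(u(x)-u(x'))/\lambda$ and
\[
J(t,\lambda)\coloneqq\int\lambda\Theta(w)\D\Pi_t,\qquad H(t,\lambda)\coloneqq\int\Theta^*(D\Theta(w))\D\Pi_t.
\]
Since $\Theta^*(D\Theta(w))=w\cdot D\Theta(w)-\Theta(w)$, the function $H$ is finite and continuous, and
\begin{equation}\label{eq:dl}
\partial_\lambda J=-H.
\end{equation}

To differentiate in $t$, fix $\lambda$. On the ball $\{|z|\leq2\|u\|_\infty+1\}$, expand $\lambda\Theta(z/\lambda)$ in a Fourier series $\sum_\omega a_\omega e^{i\omega\cdot z}$ over a lattice, with rapidly decreasing coefficients. Note that $\sum_\omega a_\omega=0$. With $e_\omega\coloneqq e^{i\omega\cdot u}$, we have $e_\omega-1\in\W^{1,2}\cap\Leb^1$ and
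\[
J(t,\lambda)=\sum_\omega a_\omega\int\big(e_\omega P_t\overline{e_\omega}-1\big)\D\m.
\]
Put $h^z\coloneqq D\Theta((z-u)/\lambda)=\sum_\omega i\omega a_\omega e^{i\omega\cdot z}\,\overline{e_\omega}$ for $|z|\leq\|u\|_\infty$. Termwise differentiation, with the scalar product extended bilinearly, gives
\[
\partial_tJ=-\sum_\omega a_\omega\int\langle\nabla e_\omega,\nabla P_t\overline{e_\omega}\rangle\D\m=\int\tr\Gamma(-u,P_th^z)(x)\Big|_{z=u(x)}\D\m(x).
\]
Here we use the version of $\tr\Gamma(-u,P_th^z)$ given by the series, which is continuous in $z$. The function $P_t\Theta^*(h^z)$ is also continuous in $z$. Hence \eqref{eq:key}, for $-u$, $h^z$, and $\Psi=\Theta$, holds for all $z$ outside one null set. Taking $z=u(x)$ and integrating, we obtain
\begin{equation}\label{eq:dt}
\partial_tJ\leq c_K(t)(H+\mathcal E).
\end{equation}

Since $\sigma_K'=c_K$, the terms containing $H$ in \eqref{eq:dl} and \eqref{eq:dt} cancel along $\lambda=\sigma_K(t)$:
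\[
\frac{\mathrm d}{\mathrm dt}J(t,\sigma_K(t))\leq c_K(t)\,\mathcal E.
\]
Also, $\Theta(z)\leq C|z|^2$ and \eqref{eq:spec} give $J(t,\sigma_K(t))\leq C't/\sigma_K(t)$, which tends to zero as $t\searrow0$. Thus $J(t,\sigma_K(t))\leq\sigma_K(t)\mathcal E$, which is \eqref{eq:up}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:1}]
Assume that $\Ga_p[f](\X)<+\infty$. Let $u\coloneqq\Phi\circ f$ with $\Phi\in\mathcal F^k$. Apply \eqref{eq:up} to $P_su$ and $\Theta=|\cdot|_\infty^p$, and let $s\searrow0$. Since $P_su\to u$ in $\Leb^p$, relation \eqref{eq:covlim} gives
\begin{equation}\label{eq:upu}
\int|u(x)-u(x')|^p_\infty\D\Pi_t\leq\sigma_K(t)^p\,\ga_p[u](\X)\leq\sigma_K(t)^p\,\Ga_p[f](\X).
\end{equation}
Take $\Phi=(\phi_1,\dots,\phi_k)$ from \eqref{eq:sup} and let $k\to+\infty$. The monotone convergence theorem gives \eqref{eq:main1}.
\end{proof}

\subsection{The second result}
Lemma \ref{lem:CLT} does not apply to functions of bounded variation. We instead bound the nonlocal functional from below by its tangent plane at a regularization $g$ of $u$. If $g$ is given by the resolvent of $\Delta$, then $u-g$ is a positive multiple of $-\Delta g$, and \eqref{eq:mBoch} controls the linear term.

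Let $\mathcal A$ be the space of bounded continuous $\theta\in D(\Delta)$ with $\Delta\theta\in\Leb^\infty$.

\begin{prop}\label{prop:low}
Let $t_j\searrow0$, and let $u_j,u\in(\Leb^1\cap\Leb^\infty)^k$ satisfy $u_j\to u$ in $\Leb^2$ and $\sup_j\m(\{u_j\neq0\})<+\infty$. Let $\theta\in\R+\mathcal A$ with $\inf\theta>0$. Then
\begin{equation}\label{eq:low}
L\coloneqq\limi_{j\to+\infty}\int\theta(x)|\delta_{t_j}u_j|_\infty^p\D\Pi_{t_j}\geq\lims_{r\searrow0}\int\theta\,\EE\big|\Gamma(P_ru)^{1/2}\gamma\big|_\infty^p\D\m.
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1: smoothing the integrand.} Let $\Theta_M$ be the infimal convolution of $|\cdot|^p_\infty$ with $M|\cdot|$. For $\eta>0$, put
\[
\Theta(z)\coloneqq\EE\,\Theta_M(z+\eta\gamma)-\EE\,\Theta_M(\eta\gamma).
\]
This function is even and satisfies the conditions listed after \eqref{eq:ex2}. Let $\cN$ be the corresponding function of convex type. Since $\Theta(z)$ is comparable to $\min\{|z|^2,|z|\}$, we have $0\leq z\cdot D\Theta(z)\leq C\Theta(z)$. Gaussian integration by parts then gives
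\begin{equation}\label{eq:Euler}
0\leq2\cN'(\Sigma):\Sigma\leq C\cN(\Sigma).
\end{equation}
Define convex functionals on $(\Leb^2)^k$ and on $(\W^{1,2})^k$, respectively, by
\[
F_t(v)\coloneqq\int\theta(x)\Theta(\delta_tv)\D\Pi_t,\qquad F(v)\coloneqq\int\theta\,\cN(\Gamma(v))\D\m.
\]
We have $\Theta\leq|\cdot|^p_\infty+\sqrt kM\eta$, and $\delta_{t_j}u_j$ vanishes outside a set of $\Pi_{t_j}$-measure at most $2\m(\{u_j\neq0\})$. Hence
\begin{equation}\label{eq:low1}
\limi_{j\to+\infty}F_{t_j}(u_j)\leq L+C_1M\eta,
\end{equation}
with $C_1$ independent of $M$ and $\eta$.

\emph{Step 2: the differential of $F_t$.} Let $g\in\Test^k$. As $D\Theta$ is odd and $\Pi_t$ is symmetric, the $\Leb^2$-gradient of $F_t$ at $g$ is
\[
F_t'(g)(x)=-\int\Big(\frac{2\theta(x)}{\sqrt{2t}}+\delta_t\theta(x,x')\Big)D\Theta\big(\delta_tg(x,x')\big)\mathsf p_t(x,x')\D\m(x').
\]
The mean of $D\Theta$ under every centered Gaussian law is zero. We estimate the first term by \eqref{eq:CLT}, and the second by \eqref{eq:spec} and the boundedness of $D\Theta$. This gives
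\begin{equation}\label{eq:low2}
\sup_{t>0}\|F_t'(g)\|_2\leq C\big(\|\Delta g\|_2+\|\nabla\Gamma(g)\|_2+\|\nabla\theta\|_2\big).
\end{equation}
For $w\in\Test^k$, the convex functions $\lambda\mapsto F_t(g+\lambda w)$ converge pointwise to $\lambda\mapsto F(g+\lambda w)$ by \eqref{eq:CLT2}. The limit is differentiable, so the derivatives at zero converge too:
\begin{equation}\label{eq:low3}
\lim_{t\searrow0}\int F_t'(g)\cdot w\D\m=2\int\theta\,\cN'(\Gamma(g)):\Gamma(g,w)\D\m.
\end{equation}

\emph{Step 3: the tangent plane.} For $s>0$ and $\varepsilon\in(0,1)$, put
\[
R_s\coloneqq(1-s\Delta)^{-1}=\int_0^{+\infty}e^{-a}P_{as}\D a,\qquad g\coloneqq P_\varepsilon R_su.
\]
Then $g-s\Delta g=P_\varepsilon u$, and both $g$ and $\Delta g$ belong to $\Test^k$. For fixed $s$, the quantities $\|g\|_2$, $\|\Delta g\|_2$, and $\|\nabla g\|_\infty$ are bounded uniformly in $\varepsilon$. By \eqref{eq:Boch} with weight $1$ and by \eqref{eq:Leib}, so is $\|\nabla\Gamma(g)\|_2$. Thus the right-hand side of \eqref{eq:low2} is at most a constant $C(s)$ independent of $\varepsilon$.

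Since $u_j-g=-s\Delta g+(u_j-P_\varepsilon u)$, convexity gives
\[
F_{t_j}(u_j)\geq F_{t_j}(g)-s\int F'_{t_j}(g)\cdot\Delta g\D\m-C(s)\|u_j-P_\varepsilon u\|_2.
\]
Let $j\to+\infty$, and use \eqref{eq:CLT2}, \eqref{eq:low3}, and \eqref{eq:mBoch}. Writing $\Gamma=\Gamma(g)$, we obtain
\begin{align*}
\limi_{j\to+\infty}F_{t_j}(u_j)&\geq F(g)+s\int\Big(2K\theta\,\cN'(\Gamma):\Gamma-\cN(\Gamma)\Delta\theta\Big)\D\m-C(s)\|u-P_\varepsilon u\|_2\\
&\geq(1-C_2s)F(g)-C(s)\|u-P_\varepsilon u\|_2.
\end{align*}
The last line uses \eqref{eq:Euler} and $|\Delta\theta|\leq C_3\theta$, where $C_3\coloneqq\|\Delta\theta\|_\infty/\inf\theta$. The constant $C_2$ does not depend on $s$ or $\varepsilon$.

Choose $\varepsilon\leq s$ so small that the last term is at most $s$, and denote the resulting $g$ by $g_s$. Then $g_s\to u$ in $\Leb^2$ as $s\searrow0$, and \eqref{eq:low1} gives
\[
L+C_1M\eta\geq\lims_{s\searrow0}F(g_s).
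\]

\emph{Step 4: conclusion.} Fix $r>0$. Since $P_r\theta\leq(1+C_3r)\theta$, estimate \eqref{eq:mBE} gives
\[
(1+C_3r)F(g_s)\geq\int\theta\,\cN\big(e^{2Kr}\Gamma(P_rg_s)\big)\D\m.
\]
As $s\searrow0$, we have $P_rg_s\to P_ru$ in $\W^{1,2}$. Let $s\searrow0$, then $\eta\searrow0$, and then $M\to+\infty$, using Fatou's lemma each time. We get
\[
(1+C_3r)L\geq e^{pKr}\int\theta\,\EE\big|\Gamma(P_ru)^{1/2}\gamma\big|^p_\infty\D\m.
\]
Letting $r\searrow0$ proves \eqref{eq:low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:2}]
Let $f_j\to f$ in $\Leb^p(\X,\Y)$, and assume that the right-hand side of \eqref{eq:main2'} is finite. Given $\Phi\in\mathcal F^k$, put $u_j\coloneqq\Phi\circ f_j$ and $u\coloneqq\Phi\circ f$. These maps are uniformly bounded, and by Chebyshev's inequality they vanish outside sets of uniformly bounded measure. Hence $u_j\to u$ in $\Leb^2$. Moreover, $|u_j(x)-u_j(x')|_\infty\leq\sd_{f_j}(x,x')$.

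Proposition \ref{prop:low} with $\theta=1$ and Theorem \ref{theo:BE} show that the components of $u$ have finite Cheeger $p$-energy. By \eqref{eq:covlim}, the right-hand side of \eqref{eq:low} then equals $\int\theta\D\ga_p[u]$. Taking the supremum over $\Phi$, we obtain
\begin{equation}\label{eq:lowf}
\int\theta\D\Ga_p[f]\leq\limi_{j\to+\infty}(2t_j)^{-p/2}\int\theta(x)\,\sd_{f_j}^p\D\Pi_{t_j}
\end{equation}
for all $\theta\in\R+\mathcal A$ with $\inf\theta>0$. The case $\theta=1$ is \eqref{eq:main2'}. With $f_j=f$, it combines with \eqref{eq:main1} to give \eqref{eq:main2}.
\end{proof}

The argument also gives a local statement. Suppose that $\Ga_p[f](\X)<+\infty$, and let $\theta\in\mathcal A$. Apply \eqref{eq:lowf} with $f_j=f$ to the two weights $c\pm\theta$, where $c>\|\theta\|_\infty$, and subtract $c$ times \eqref{eq:main2}. This gives
\begin{equation}\label{eq:local}
\lim_{t\searrow0}(2t)^{-p/2}\int\theta(x)\,\sd_f^p\D\Pi_t=\int\theta\D\Ga_p[f].
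\end{equation}

\subsection{The third result}
In this subsection, $p=1$ and $\X$, $f$, $\Omega$ are as in Theorem \ref{theo:3}. We use the facts from Section \ref{ss:fin}, and $\gamma$ is a standard Gaussian vector in $\R^n$. We first compute the Gaussian energy.

\begin{lem}\label{lem:formula}
We have $\Ga_1[f]=\EE\,\mathsf{md}_x[f](\gamma)\,\m+\EE|\gamma_1|\,\En_1^s[f]$.
\end{lem}
\begin{proof}
Suprema of measures commute with the Lebesgue decomposition, so we treat the two parts separately. Let $u=\Phi\circ f$ with $\Phi\in\mathcal F^k$.

By (F4) and \eqref{eq:cov}, the singular part of $\ga_1[u]$ corresponds to the covariance $\eta\eta^T$. It therefore equals $\EE|\gamma_1|\,|\eta|_\infty\mu$, which is $\EE|\gamma_1|$ times the supremum of the measures $\En_1^s[u_i]$. The supremum over $\Phi$ is $\EE|\gamma_1|\,\En_1^s[f]$.

Next, let $(E,\psi)$ be as at the end of Section \ref{ss:fin}. For $\xi\in\R^k$, let $w$ be a compactly supported Lipschitz function equal to $\xi\cdot u$ on $E$. At a density point of $E$, each set $\{\xi\cdot u-w>c\}$ with $c\neq0$ has density $0$ or $1$. Perimeter measures are concentrated on essential boundaries \cite{A02}. By the coarea formula \cite{M03}, the measure $\En_1[\xi\cdot u-w]$ thus vanishes on the set of density points of $E$.

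It follows from Theorem \ref{theo:BE} that the absolutely continuous part of $\En_1[\xi\cdot u]$ has density $|\nabla w|$ on $E$. By \cite{C99}, this is the local Lipschitz constant of $w$ almost everywhere. Let $A_x\colon\R^n\to\R^k$ be the derivative of $u\circ\psi^{-1}$ at $\psi(x)$, in the orthonormal basis used to define $\mathsf{md}_x[f]$. Then $|\nabla w|(x)=|A_x^T\xi|$ for almost every $x\in E$. Hence the absolutely continuous part of $\ga_1[u]$ has density $\EE|A_x\gamma|_\infty$ on $E$.

Always $|A_xv|_\infty\leq\mathsf{md}_x[f](v)$. For $\Phi=(\phi_1,\dots,\phi_k)$ from \eqref{eq:sup}, the left-hand side increases to the right-hand side as $k\to+\infty$, for almost every $x$. This is the weak$^*$ differentiability theorem for Lipschitz maps into $\ell^\infty$ \cite[Theorem 3.5]{AK00}. The lemma follows.
\end{proof}

Let $\mathcal K$ denote the quantity in parentheses in \eqref{eq:main3}. By Lemma \ref{lem:formula} and integration in polar coordinates,
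\begin{equation}\label{eq:K}
\mathcal K=\frac{n}{(n+1)\EE|\gamma|}\,\Ga_1[f](\Omega),\qquad \Ga_1[f](\partial\Omega)=0.
\end{equation}
For $r>0$, consider on $\X\times\X$ the measure and the function
\[
\Lambda_r\coloneqq\frac{\sd_f(x,x')}{r\,\m(B(x,r))}\,\m\otimes\m,\qquad \zeta_r\coloneqq\frac{\sd(x,x')}r.
\]
We pass from the heat kernel to other kernels by a Tauberian argument of Karamata's type.

\begin{lem}\label{lem:Taub}
The images of $\Lambda_r|_{\Omega\times\Omega}$ under $\zeta_r$ converge vaguely on $[0,+\infty)$ to $\mathcal K(n+1)\zeta^n\D\zeta$ as $r\searrow0$. Moreover, for $0<a<R$ and $\lambda>0$,
\begin{equation}\label{eq:ratio}
\lim_{r\searrow0}\int_{\{a\leq\zeta_r\leq R\}}\Big|\frac{\m(B(x,r))}{\m(B(x,\lambda\sd(x,x')))}-(\lambda\zeta_r)^{-n}\Big|\D\Lambda_r=0.
\end{equation}
\end{lem}
\begin{proof}
\emph{Step 1: tails.} By (F1) and the Bishop-Gromov inequality, for open $S$ and $1\leq R\leq r_0/r$,
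\begin{equation}\label{eq:mass}
\Lambda_r\big(\{x\in S,\ \zeta_r\leq R\}\big)\leq CR^{N+1}\En_1[f]\big(B(S,CRr)\big).
\end{equation}
Let $b>0$. The integral of $e^{-b\zeta_r^2}$ against $\Lambda_r$ over $\{\sd>r_0/2\}$ tends to zero with $r$. This follows from $\sd_f(x,x')\leq\sd_\Y(f(x),o)+\sd_\Y(f(x'),o)$ and the Bishop-Gromov inequality. Summing \eqref{eq:mass} over the remaining dyadic shells gives
\begin{equation}\label{eq:tail}
\lim_{R\to+\infty}\lims_{r\searrow0}\int_{\{\zeta_r>R\}}e^{-b\zeta_r^2}\D\Lambda_r=0.
\end{equation}
By (F2), \eqref{eq:mass}, and \eqref{eq:tail}, the limit in \eqref{eq:main2} is finite. Hence \eqref{eq:local} applies. It extends to all $\theta\in C_c(\X)$, because $R_s\theta\in\mathcal A$ and, by (F2), $R_s\theta\to\theta$ uniformly as $s\searrow0$.

\emph{Step 2: negligible errors.} Fix $R\geq1$. Let $w_r$ be uniformly bounded Borel functions on $\{\zeta_r\leq R\}$ such that, for every $x_0\in\mathcal R_n$ and $M>0$,
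\[
\sup\big\{|w_r(x,x')|\bigm|x\in B(x_0,Mr),\ \zeta_r(x,x')\leq R\big\}\to0\quad\text{as $r\searrow0$}.
\]
We claim that $\int_{\{\zeta_r\leq R\}}|w_r|\D\Lambda_r\to0$.

Given $\varepsilon>0$, let $S_r$ be the open $r$-neighborhood of the set of points $x$ such that $|w_r(x,x')|>\varepsilon$ for some $x'$. Every point of $\mathcal R_n$ lies outside $B(S_r,CRr)$ for all small $r$. By (F3) and dominated convergence, $\En_1[f](B(S_r,CRr))\to0$. The claim now follows from \eqref{eq:mass}, applied to $S_r$ and to $\X$.

By the definition of $\mathcal R_n$, the integrand in \eqref{eq:ratio}, extended by zero to $\{\zeta_r<a\}$, is such a family. This proves \eqref{eq:ratio}.

\emph{Step 3: Laplace transforms.} Fix $\tau>0$, and let $\omega_n$ be the volume of $B^n$. By (F2), Step 2 also applies to
\[
w_r=\m(B(x,r))\,\mathsf p_{\tau r^2}(x,x')-\omega_n(4\pi\tau)^{-n/2}e^{-\zeta_r^2/4\tau}.
\]
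Combine this with \eqref{eq:tail} and with \eqref{eq:local} for $t=\tau r^2$. For $0\leq\theta\in C_c(\X)$, we obtain
\[
\lim_{r\searrow0}\int\theta(x)e^{-\zeta_r^2/4\tau}\D\Lambda_r=\frac{\sqrt{2\tau}\,(4\pi\tau)^{n/2}}{\omega_n}\int\theta\D\Ga_1[f]=\frac{n\int\theta\D\Ga_1[f]}{\EE|\gamma|}\int_0^{+\infty}e^{-\zeta^2/4\tau}\zeta^n\D\zeta.
\]
This holds for every $\tau>0$. The continuity theorem for Laplace transforms, in the variable $\zeta^2$, gives
\[
\lim_{r\searrow0}\int_{\{\zeta_r\leq R\}}\theta(x)\D\Lambda_r=\frac{nR^{n+1}}{(n+1)\EE|\gamma|}\int\theta\D\Ga_1[f]\quad\text{for every $R>0$}.
\]

If $\theta\in C_c(\Omega)$ and $0\leq\theta\leq1$, then $\theta(x)\leq\chi_{\Omega\times\Omega}(x,x')$ on $\{\zeta_r\leq R\}$ for small $r$. If $\theta\geq\chi_{\overline\Omega}$, the reverse inequality holds. In view of \eqref{eq:K}, it follows that $\Lambda_r\big((\Omega\times\Omega)\cap\{\zeta_r\leq R\}\big)\to\mathcal KR^{n+1}$. This is the first assertion.
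\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:3}]
For $i=1,2,3$, the integral in \eqref{eq:main3} is the integral against $\Lambda_\delta$, over $(\Omega\times\Omega)\cap\{\zeta_\delta\leq1\}$, of the respective functions
\[
1,\qquad \zeta_\delta^{-1},\qquad \frac{\m(B(x,\delta))}{\m(B(x,\sd(x,x')))}.
\]
Let $a\in(0,1)$. By Lemma \ref{lem:Taub}, the contribution of $\{\zeta_\delta>a\}$ converges to $\mathcal K(n+1)$ times the integral over $(a,1)$ of $\zeta^n$, $\zeta^{n-1}$, and $1$, respectively.

Since $\X$ is connected and uniformly locally doubling, there is $\alpha\in(0,1]$ such that $\m(B(x,2^{-j}\delta))\leq C2^{-j\alpha}\m(B(x,\delta))$ for small $\delta$. By (F1) at scale $2^{-j}\delta$, the shell $\{2^{-j-1}<\zeta_\delta\leq2^{-j}\}$ contributes at most $C2^{-j\alpha}\En_1[f](\X)$ in each of the three cases. We may therefore let $a\searrow0$, which gives $\kappa_1$, $\kappa_2$, and $\kappa_3$.

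For $i=0$, put
\[
T(r)\coloneqq\int_{(\Omega\times\Omega)\cap\{r<\sd\leq2r\}}\frac{\sd_f}{\sd\,\m(B(x,4\sd))}\D(\m\otimes\m).
\]
By Lemma \ref{lem:Taub}, $T(r)\to4^{-n}(n+1)\mathcal K\log2$ as $r\searrow0$. As $\Omega$ is bounded, $T$ is bounded and vanishes for large $r$. The identity $\int_{\sd/2}^{\sd}\delta r^{\delta-1}\D r=(1-2^{-\delta})\sd^\delta$ and Tonelli's theorem give
\[
\int_{\Omega\times\Omega}\sd_f\,\rho^0_\delta\D(\m\otimes\m)=\frac{\delta}{1-2^{-\delta}}\int_0^{+\infty}\delta r^{\delta-1}T(r)\D r.
\]
The right-hand side tends to $T(0+)/\log2=\kappa_0\mathcal K$ as $\delta\searrow0$.
\end{proof}

\section{Corollaries}\label{s:cor}
\subsection{Functions and sets}
For real-valued functions, Theorem \ref{theo:2} characterizes the spaces $\W^{1,p}$ and $\mathrm{BV}$, with constants that do not depend on $\X$.

\begin{cor}
Let $\X$ be an $\RCD(K,\infty)$ space and let $p\in[1,+\infty)$. For every $v\in\Leb^p(\X)$,
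\[
\lim_{t\searrow0}(2t)^{-p/2}\int_{\X\times\X}|v(x)-v(x')|^p\D\Pi_t=\EE|\gamma_1|^p\,\En_p[v](\X).
\]
In particular, every Borel set $S$ of finite measure satisfies
\[
\lim_{t\searrow0}\sqrt{\frac\pi t}\int_{\X\setminus S}P_t\chi_S\D\m=\mathrm{Per}(S).
\]
\end{cor}
\begin{proof}
Take $\Y=\R$ and $o=0$, and let $\phi_j\in\mathcal F$ be truncations converging to the identity. We have $\ga_p[\phi_j\circ v]=\EE|\gamma_1|^p\,\En_p[\phi_j\circ v]$ and $\En_p[\phi_j\circ v]\leq\En_p[v]$. The upper bound follows from the first inequality in \eqref{eq:upu} and Fatou's lemma. The lower bound follows from \eqref{eq:main2} and the lower semicontinuity of the Cheeger energy. For the last formula, take $p=1$ and $v=\chi_S$.
\end{proof}

\subsection{Metric-valued maps}
When the curvature is positive, we can also let $t\to+\infty$ in Theorem \ref{theo:1}. This extends Pisier's Gaussian inequality \cite{P86}, with the same constant.

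\begin{cor}
Let $\X$ be an $\RCD(K,\infty)$ space with $K>0$ and $\m(\X)=1$. For every metric space $\Y$, every $p\in[1,+\infty)$, and every $f\in\Leb^p(\X,\Y)$,
\[
\int_{\X\times\X}\sd_f^p\D(\m\otimes\m)\leq\Big(\frac{\pi}{2\sqrt K}\Big)^p\Ga_p[f](\X).
\]
\end{cor}
\begin{proof}
As $t\to+\infty$, we have $P_tv\to\int v\D\m$ for $v\in\Leb^2$. Hence, for $u=\Phi\circ f$, the law of $(u(x),u(x'))$ under $\Pi_t$ converges weakly to its law under $\m\otimes\m$. Since $\sigma_K(t)\to\pi/(2\sqrt K)$, it remains to pass to the limit in \eqref{eq:upu} and use \eqref{eq:sup}.
\end{proof}

Finally, the Gaussian energy has the two properties on which the variational theory of harmonic maps rests.

\begin{cor}
Let $\X$ be an $\RCD(K,\infty)$ space and let $p\in[1,+\infty)$. For every metric space $\Y$, the functional $f\mapsto\Ga_p[f](\X)$ is lower semicontinuous on $\Leb^p(\X,\Y)$. If $\Y$ is a $\mathrm{CAT}(0)$ space, it is also convex along geodesic homotopies.
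\end{cor}
\begin{proof}
By \eqref{eq:main2}, it is the supremum of the functionals $\sigma_K(t)^{-p}\In_{p,t}$. These are continuous on $\Leb^p(\X,\Y)$. They are convex when $\Y$ is $\mathrm{CAT}(0)$, because the distance is then jointly convex.
\end{proof}

\begin{rema}
For a complete $\mathrm{CAT}(0)$ target and $p=2$, the theory of \cite{M98} therefore provides a harmonic map heat flow from any $\RCD(K,\infty)$ space, starting at any map of finite Gaussian energy.
\end{rema}

\begin{thebibliography}{99}
\footnotesize
\bibitem{A90} Ambrosio, L. Metric space valued functions of bounded variation. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 17 (1990).
\bibitem{A02} Ambrosio, L. Fine properties of sets of finite perimeter in doubling metric measure spaces. \emph{Set-Valued Anal.} 10 (2002).
\bibitem{AD14} Ambrosio, L. and Di Marino, S. Equivalent definitions of BV space and of total variation on metric measure spaces. \emph{J. Funct. Anal.} 266 (2014).
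\bibitem{AGMR15} Ambrosio, L., Gigli, N., Mondino, A., and Rajala, T. Riemannian Ricci curvature lower bounds in metric measure spaces with $\sigma$-finite measure. \emph{Trans. Amer. Math. Soc.} 367 (2015).
\bibitem{AGS14} Ambrosio, L., Gigli, N., and Savar\'e, G. Metric measure spaces with Riemannian Ricci curvature bounded from below. \emph{Duke Math. J.} 163 (2014).
\bibitem{AH17} Ambrosio, L. and Honda, S. New stability results for sequences of metric measure spaces with uniform Ricci bounds from below. In: \emph{Measure Theory in Non-Smooth Spaces}. De Gruyter, 2017.
\bibitem{AHT18} Ambrosio, L., Honda, S., and Tewodrose, D. Short-time behavior of the heat kernel and Weyl's law on $\RCD^*(K,N)$ spaces. \emph{Ann. Global Anal. Geom.} 53 (2018).
\bibitem{AK00} Ambrosio, L. and Kirchheim, B. Rectifiable sets in metric and Banach spaces. \emph{Math. Ann.} 318 (2000).
\bibitem{ABP24} Antonelli, G., Brena, C., and Pasqualetto, E. The rank-one theorem on RCD spaces. \emph{Anal. PDE} 17 (2024).
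\bibitem{BL96} Bakry, D. and Ledoux, M. L\'evy-Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. \emph{Invent. Math.} 123 (1996).
\bibitem{B84} Bismut, J.-M. \emph{Large Deviations and the Malliavin Calculus}. Birkh\"auser, 1984.
\bibitem{BBM01} Bourgain, J., Brezis, H., and Mironescu, P. Another look at Sobolev spaces. In: \emph{Optimal Control and Partial Differential Equations}. IOS Press, 2001.
\bibitem{BG24} Brena, C. and Gigli, N. Calculus and fine properties of functions of bounded variation on RCD spaces. \emph{J. Geom. Anal.} 34 (2024).
\bibitem{BNP23} Brena, C., Nobili, F., and Pasqualetto, E. Maps of bounded variation from PI spaces to metric spaces. arXiv:2306.00768.
\bibitem{BPP22} Brena, C., Pasqualetto, E., and Pinamonti, A. Sobolev and BV functions on RCD spaces via the short-time behaviour of the heat kernel. arXiv:2212.03910.
\bibitem{BPS23} Bru\`e, E., Pasqualetto, E., and Semola, D. Constancy of the dimension in codimension one and locality of the unit normal on $\RCD(K,N)$ spaces. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 24 (2023).
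\bibitem{BS20} Bru\`e, E. and Semola, D. Constancy of the dimension for $\RCD(K,N)$ spaces via regularity of Lagrangian flows. \emph{Comm. Pure Appl. Math.} 73 (2020).
\bibitem{C99} Cheeger, J. Differentiability of Lipschitz functions on metric measure spaces. \emph{Geom. Funct. Anal.} 9 (1999).
\bibitem{D02} D\'avila, J. On an open question about functions of bounded variation. \emph{Calc. Var. Partial Differential Equations} 15 (2002).
\bibitem{DM21} De Ponti, N. and Mondino, A. Sharp Cheeger-Buser type inequalities in $\RCD(K,\infty)$ spaces. \emph{J. Geom. Anal.} 31 (2021).
\bibitem{DS19} Di Marino, S. and Squassina, M. New characterizations of Sobolev metric spaces. \emph{J. Funct. Anal.} 276 (2019).
\bibitem{G18} Gigli, N. Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below. \emph{Mem. Amer. Math. Soc.} 251 (2018).
\bibitem{GH16} Gigli, N. and Han, B.-X. Independence on $p$ of weak upper gradients on RCD spaces. \emph{J. Funct. Anal.} 271 (2016).
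\bibitem{GP21} Gigli, N. and Pasqualetto, E. Behaviour of the reference measure on RCD spaces under charts. \emph{Comm. Anal. Geom.} 29 (2021).
\bibitem{GT21} Gigli, N. and Tyulenev, A. Korevaar-Schoen's energy on strongly rectifiable spaces. \emph{Calc. Var. Partial Differential Equations} 60 (2021).
\bibitem{G22} G\'orny, W. Bourgain-Brezis-Mironescu approach in metric spaces with Euclidean tangents. \emph{J. Geom. Anal.} 32 (2022).
\bibitem{HP21} Han, B.-X. and Pinamonti, A. On the asymptotic behaviour of the fractional Sobolev seminorms in metric measure spaces: Bourgain-Brezis-Mironescu's theorem revisited. arXiv:2110.05980.
\bibitem{IHV20} Ivanisvili, P., van Handel, R., and Volberg, A. Rademacher type and Enflo type coincide. \emph{Ann. of Math.} 192 (2020).
\bibitem{JLZ16} Jiang, R., Li, H., and Zhang, H. Heat kernel bounds on metric measure spaces and some applications. \emph{Potential Anal.} 44 (2016).
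\bibitem{K94} Kirchheim, B. Rectifiable metric spaces: local structure and regularity of the Hausdorff measure. \emph{Proc. Amer. Math. Soc.} 121 (1994).
\bibitem{KS93} Korevaar, N. J. and Schoen, R. M. Sobolev spaces and harmonic maps for metric space targets. \emph{Comm. Anal. Geom.} 1 (1993).
\bibitem{KS03} Kuwae, K. and Shioya, T. Sobolev and Dirichlet spaces over maps between metric spaces. \emph{J. Reine Angew. Math.} 555 (2003).
\bibitem{LPZ24} Lahti, P., Pinamonti, A., and Zhou, X. A characterization of BV and Sobolev functions via nonlocal functionals in metric spaces. \emph{Nonlinear Anal.} 241 (2024).
\bibitem{L94} Ledoux, M. Semigroup proofs of the isoperimetric inequality in Euclidean and Gauss space. \emph{Bull. Sci. Math.} 118 (1994).
\bibitem{LW26} Li, J. and Wang, Z. Bourgain-Brezis-Mironescu formula for BV functions on arbitrary open sets and applications. arXiv:2609.27163.
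\bibitem{M98} Mayer, U. F. Gradient flows on nonpositively curved metric spaces and harmonic maps. \emph{Comm. Anal. Geom.} 6 (1998).
\bibitem{M03} Miranda, M., Jr. Functions of bounded variation on ``good'' metric spaces. \emph{J. Math. Pures Appl.} 82 (2003).
\bibitem{MN19} Mondino, A. and Naber, A. Structure theory of metric measure spaces with lower Ricci curvature bounds. \emph{J. Eur. Math. Soc.} 21 (2019).
\bibitem{O23} Oleinik, R. D. Asymptotic relations of the Bourgain-Brezis-Mironescu type for mappings between singular spaces. arXiv:2308.13361.
\bibitem{O25} Oleinik, R. D. On estimates of the Bourgain-Brezis-Mironescu type in the singular context. arXiv:2510.18720.
\bibitem{P86} Pisier, G. Probabilistic methods in the geometry of Banach spaces. In: \emph{Probability and Analysis}. Lecture Notes in Math. 1206. Springer, 1986.
\bibitem{S14} Savar\'e, G. Self-improvement of the Bakry-\'Emery condition and Wasserstein contraction of the heat flow in $\RCD(K,\infty)$ metric measure spaces. \emph{Discrete Contin. Dyn. Syst.} 34 (2014).
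\end{thebibliography}
\end{document}
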